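\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\title{Generalized $\tau$-invariants and Unbalanced $W$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $W$-graphs that afford a fixed irreducible representation of the Hecke algebra of a finite Coxeter group. Geck and M\"uller conjectured that each such graph comes from Lusztig's asymptotic algebra. A weaker conjecture of Geck and Jacon says that each is \emph{balanced}. We compare these graphs using a linear version of Vogan's generalized $\tau$-invariant.

Our first main result shows that, for equal parameters, the two conjectures are equivalent, and gives a condition on the generalized $\tau$-invariant that implies both. Our second main result is that both conjectures are false. Among the classical Weyl groups they hold exactly in types $A_n$, $B_n$ with $n\le 7$, and $D_n$ with $n\le 5$. They also fail in types $E_7$ and $E_8$.
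\end{abstract}

\maketitle

\section{Introduction}

This paper asks whether an irreducible representation of a Hecke algebra determines its \emph{$W$-graph}, and answers the question with \emph{generalized $\tau$-invariants}.

Kazhdan and Lusztig introduced $W$-graphs to encode representations of the Hecke algebra by sparse matrices \cite{KL}. Gyoja proved that every irreducible representation has one when $W$ is finite \cite{Gy}. His graphs come from the simple modules of Lusztig's asymptotic algebra $J$, and we call them \emph{standard}. A $W$-graph that was found by some other method is not visibly standard. Two conjectures address this:
\begin{enumerate}
\item[I.] (Geck--M\"uller \cite[4.5]{GM}, \cite[2.7.13]{GJ}) every $W$-graph affording an irreducible representation is standard, up to a constant change of basis; and
\item[II.] (Geck--Jacon \cite[1.4.14]{GJ}, \cite[4.6]{Ge09}) every such $W$-graph is balanced, so that its matrices have the smallest possible poles at $v=0$.
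\end{enumerate}
We use Hahn's formulations \cite[4.3.14, 4.3.16]{Ha1}. Conjecture I implies Conjecture II.

One approach to these conjectures is to test particular graphs. Geck and M\"uller verified that the known graphs of exceptional type are balanced \cite{Ge09,GM,GM2}. Another is to impose further conditions: Nguyen proved that the cells of type $A$ that are admissible in Stembridge's sense are Kazhdan--Lusztig cells \cite{Ng,St}. A third is to study all $W$-graphs at once. Hahn deduced Conjecture I from stronger conjectures about Gyoja's $W$-graph algebra, which he proved in types $A_1$--$A_4$, $B_3$ and $I_2(m)$ \cite{Ha1,Ha2}.

Our starting point is the work of Housley, Russell and Tymoczko on $\mathfrak{sl}_3$-webs \cite{HRT}. They read Vogan's generalized $\tau$-invariant \cite{Vo} directly from the action of adjacent generators on a basis, and use it to compare two unrelated bases of one representation. We do the same for an arbitrary $W$-graph. The descent sets become idempotents, and Vogan's maps become linear operators. The composition factors for these operators, which we call \emph{$\tau$-factors}, depend only on the representation.

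Our first main result, Theorem \ref{thm:rigid}, holds for all finite Coxeter groups. It says that a balanced irreducible $W$-graph is standard. It also says that Conjecture I holds for a representation whose $\tau$-factors have the same average number of descents and linearly independent descent statistics.

Our second main result, Theorem \ref{thm:main}, disproves both conjectures and finds the exact rank at which they fail in each classical family. In type $D_6$ the counterexample has $30$ vertices. Garfinkle observed that the generalized $\tau$-invariant fails to separate left cells in this type \cite{Ga}; see also \cite{GV}. We find a representation that is a $\tau$-factor of a representation in a different family, and we use it to modify the standard graph.

We work with equal parameters throughout, and we do not treat four of the exceptional groups.

\begin{question}
Do Conjectures I and II hold in types $H_3$, $H_4$, $F_4$ and $E_6$? When they fail, how many inequivalent $W$-graphs can one irreducible representation have?
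\end{question}

\section{$W$-graphs and Kazhdan--Lusztig Theory}

In this section we describe $W$-graphs without reference to a basis, following Gyoja and Hahn, and collect the facts we need about standard graphs.

Let $(W,S)$ be a finite Coxeter system. Its Hecke algebra $H$ over $\C[v^{\pm1}]$ has generators $T_s$ with $(T_s-v)(T_s+v^{-1})=0$. Put
\[
\delta=v+v^{-1},\qquad u=\delta^{-1},\qquad b_s=v-T_s ,
\]
so that $b_s^2=\delta b_s$ and $\C[[u]]=\C[[v]]$. We label generic irreducible representations by their characters $\lambda$ at $v=1$, and write $a_\lambda$ and $a(w)$ for Lusztig's $a$-function.

\begin{definition}
A \emph{graph module} is a finite-dimensional complex vector space $V$ with commuting idempotents $e_s$ and operators $x_s=e_sx_s(1-e_s)$, for $s\in S$, such that $b_s\mapsto\delta e_s+x_s$ defines a representation of $H$. Morphisms are linear maps commuting with all $e_s$ and $x_s$.
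\end{definition}

A $W$-graph is a graph module together with a basis of common eigenvectors of the $e_s$. The label of a vertex $y$ is $\{s: e_sy=y\}$, and the edge weights are the entries of the $-x_s$. We write $V[\delta]$, $V(\delta)$ and $V[[u]]$ for extensions of scalars. A subspace of $V(\delta)$ is \emph{constant} if it is spanned by vectors of $V$. For $I\subseteq S$ put $V^I=\bigcap_{s\in I}e_sV$. Since $e_sV(\delta)$ is the image of $b_s$, every $H$-linear map respects the subspaces $V^I(\delta)$.

The Kazhdan--Lusztig basis gives a graph module $R$ with basis $W$ that affords the regular representation. Its labels are the left descent sets.

\begin{theorem}[Lusztig]
For each $c$, the elements $w$ with $a(w)\ge c$ span a submodule of $R$. The layer of this filtration at $c$ is a direct sum of simple graph modules $L_\lambda$ with $a_\lambda=c$. The module $L_\lambda$ affords $\lambda$ and is the pullback of a simple $J$-module.
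\end{theorem}

See \cite[Chapters 18, 20]{Lu} and \cite[Chapter 2]{GJ}; the positivity needed for general $W$ is in \cite{EW}. The $L_\lambda$ are the \emph{standard} modules. For Weyl groups they are defined over $\mathbb Q$.

\begin{theorem}[Howlett--Yin, Geck, Hahn \cite{HY,Ge03,Ha3}]\label{thm:ind}
Let $X$ be the set of minimal representatives of $W/W_I$. There is an exact functor $M\mapsto\Ind M=\C X\otimes M$, $f\mapsto1\otimes f$, from graph modules for $W_I$ to graph modules for $W$. The subspace $1\otimes M$ is a $W_I$-submodule isomorphic to $M$, and its inclusion identifies the $H$-module of $\Ind M$ with the induced module. The functor takes the module $R_I$ of $W_I$ to $R$, with $x\otimes y$ corresponding to $xy$.
\end{theorem}

\begin{lemma}\label{lem:KL}
Let $V$ be a subquotient of $R$.
\begin{enumerate}
\item For all $I$ and $c$, the sum of the $W_I$-isotypic components of $V(\delta)$ with $a$-value at least $c$ is constant.
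\item The $W$-isotypic projections of $V(\delta)$ have no pole at $\delta=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both properties pass to subquotients, so take $V=R$. The sum in (1) is the right ideal generated by the basis elements $y\in W_I$ with $a(y)\ge c$. It is spanned by basis elements, by the right-handed form of Theorem \ref{thm:ind}. In the basis $T_w$, the projections in (2) are symmetric idempotent matrices over $\mathbb R(v)$, so they have no pole at $v=0$. The change to the Kazhdan--Lusztig basis is invertible over $\C[[v]]$.
\end{proof}

\begin{definition}
A graph module affording $\lambda$ is \emph{balanced} if every $v^{a_\lambda}T_w$ acts by a matrix over $\C[[v]]$.
\end{definition}

Standard modules are balanced \cite{GJ}. Thus Conjecture I says that each graph module affording $\lambda$ is isomorphic to $L_\lambda$, and the next lemma restates Conjecture II.

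\begin{lemma}\label{lem:bal}
Let $\phi:V(\delta)\to L_\lambda(\delta)$ be an $H$-linear isomorphism. Then $V$ is balanced if and only if $\phi(V[[u]])=u^mL_\lambda[[u]]$ for some $m$.
\end{lemma}

\begin{proof}
The Schur element of $\lambda$ is $v^{-2a_\lambda}$ times a unit of $\C[[v]]$. The Schur relations therefore express each matrix unit of $L_\lambda$ as a $\C[[v]]$-combination of the operators $v^{a_\lambda}T_w$. The lattices stable under all matrix units are the $u^mL_\lambda[[u]]$.
\end{proof}

\section{Generalized $\tau$-invariants for $W$-graphs}

The maps $f_{i,j}$ of \cite{HRT} apply a generator to a basis vector and keep the term in which two adjacent descents have been exchanged. This makes sense in any graph module. We show here that the resulting structure is almost independent of the graph.

\begin{definition}
For distinct $s,t\in S$ put $r_{st}=(1-e_t)x_se_t$. This operator maps $e_t(1-e_s)V$ to $e_s(1-e_t)V$. A \emph{$\tau$-module} is a vector space with operators named $e_s$ and $r_{st}$. The terms \emph{$\tau$-linear}, \emph{$\tau$-submodule} and \emph{$\tau$-simple} refer to these operators, and the \emph{$\tau$-factors} are the composition factors.
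\end{definition}

On $R$, the operator $e_s$ is diagonal and $r_{ts}$ is the transpose of the real matrix $r_{st}$. Hence every subquotient of $R$ is a semisimple $\tau$-module.

We now lift these operators to the Hecke algebra over $\C((u))$. Let $p_s=ub_s$, and let $p_{st}$ be the idempotent of the dihedral subalgebra for the character $b_s,b_t\mapsto\delta$. Put
\[
h_{st}=\delta(p_sp_t-p_{st}),
\]
and let $\Lambda$ be the $\C[[u]]$-algebra generated by all $p_s$ and $h_{st}$.

\begin{lemma}\label{lem:lift}
For every graph module $V$ the lattice $V[[u]]$ is stable under $\Lambda$. Modulo $u$, the elements $p_s$ and $h_{st}$ act as $e_s$ and $r_{st}$. In particular, the $\tau$-factors of $V$ depend only on the representation $V(\delta)$.
\end{lemma}

\begin{proof}
We have $p_s=e_s+ux_s$. Let $m$ be the order of $st$. Up to sign, the Kazhdan--Lusztig element of the longest element of $\langle s,t\rangle$ is the product $b_sb_tb_s\cdots$ with $m$ factors, plus an integer combination of shorter products. Dividing it by a monic polynomial of degree $m$ in $\delta$ gives $p_{st}$. So $p_{st}=e_se_t+uq+O(u^2)$, where $q$ has image in $e_tV$.

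Thus $h_{st}$ has no pole, and its constant term is $h=x_se_t+e_sx_t-q$. The identities $p_sh_{st}=h_{st}=h_{st}p_t$ and $p_{st}h_{st}=0=h_{st}p_{st}$ give
\[
h=e_s(1-e_t)\,h\,e_t(1-e_s)=r_{st}.
\]
The last claim is the Brauer--Nesbitt theorem for $\Lambda$-lattices.
\end{proof}

On the irreducible dihedral representations, $h_{st}h_{ts}$ has eigenvalues $0$ and $4\cos^2(j\pi/m)$. If $m=2$ then $h_{st}=0$. If $m=3$ then $h_{st}h_{ts}=p_s-p_{st}$, and we recover the bonding rule of \cite{St,Ha2}:
\begin{equation}\label{eq:bond}
r_{st}r_{ts}=e_s(1-e_t).
\end{equation}
In this case $e_s$ and $e_t$ have equal rank on each $\tau$-submodule.

Vogan's theorem on tableaux takes the following form.

\begin{theorem}[Vogan]\label{thm:vogan}
The standard modules of $S_n$ are $\tau$-simple and pairwise nonisomorphic as $\tau$-modules.
\end{theorem}

\begin{proof}
Their direct sum has a left cell basis indexed by all standard tableaux with $n$ boxes. The $e_s$ record descents, and the $r_{st}$ act by the maps $f_{i,j}$ \cite[Sections 3 and 5]{HRT}. If $\pi$ is the projection onto a set of tableaux, then $r_{st}\pi r_{ts}$ is the projection onto its preimage under the corresponding $f_{i,j}$. Generalized $\tau$-invariants separate tableaux \cite[Theorem 2.11]{HRT}, so our operators generate the projection onto each tableau. The $f_{i,j}$ connect all tableaux of one shape \cite[Lemma 2.7]{HRT}, so they generate all matrix units of each shape.
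\end{proof}

\section{Generalized $\tau$-invariants for Bitableaux}\label{sec:bitab}

We next compute the $\tau$-modules of types $B$ and $D$. Theorem \ref{thm:embed}, the main result of this section, shows that the analogue of Vogan's theorem fails in these types.

Fix $k\in\{0,1\}$. Let $H_n^B$ be the Hecke algebra of type $B_n$ with generators $T_0,\dots,T_{n-1}$, where $T_0$ has eigenvalues $v^k$ and $-v^{-k}$. For $k=1$ this is our algebra of type $B_n$. For $k=0$ the elements $T_{1'}=T_0T_1T_0,\,T_1,\dots,T_{n-1}$ generate our algebra of type $D_n$. Representations of $H_n^B$ are indexed by bipartitions, and we abbreviate $((1),(3,2))$ to $(1,32)$. In type $D$ the order of the two components is immaterial, and a bipartition with equal components gives the sum of two representations, marked $\pm$.

The \emph{content} $c$ of a box in row $i$ and column $j$ is $j-i+k$ in the first component and $j-i$ in the second. We use the orthogonal version of Hoefsmit's seminormal form \cite{Ho,AK}, which has an orthonormal basis of standard bitableaux $Y$. The element $X_i=T_{i-1}\cdots T_1T_0T_1\cdots T_{i-1}$ multiplies $Y$ by $\pm v^{2c-k}$. Here $c$ is the content of the entry $i$, and the sign is $+$ in the first component. For $i\ge1$,
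\[
p_iY=dY+\sqrt{d(1-d)}\;s_iY,\qquad
d=\frac{v^{\Delta-1}-\eta v^{1-\Delta}}{\delta\,(v^{\Delta}-\eta v^{-\Delta})}.
\]
In this formula $\Delta$ is the content of $i+1$ minus that of $i$, and $\eta$ is $1$ if these entries lie in the same component and $-1$ otherwise. Both coefficients lie in $\mathbb R[[u]]$. We have $d=O(u^2)$, $d=\frac12$ or $d=1-O(u^2)$ according as $\Delta$ is positive, zero or negative. If $|\Delta|\ge2$, the square root is $u+O(u^2)$.

The matrix of $h_{st}$ is real, its transpose is $h_{ts}$, and $\tr(h_{st}h_{ts})$ is constant. Hence its entries have no pole at $u=0$, and the bitableaux span a $\Lambda$-lattice. The reduction of this lattice is a semisimple $\tau$-module, because its operators are real and closed under transposition. It has the same factors as the standard module, so \emph{we may identify the two as $\tau$-modules}.

\begin{lemma}\label{lem:knuth}
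Let $Y$ be a standard bitableau.
\begin{enumerate}
\item The vector $e_iY$ is $0$, $\frac12(Y+s_iY)$ or $Y$ according as $\Delta$ is positive, zero or negative.
\item Suppose that the contents of $i,i+1,i+2$ are distinct and not monotone. Then one of $r_{i,i+1}$ and $r_{i+1,i}$ kills $Y$. The other exchanges the two of these entries that have the largest and the smallest content.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. In (2), the two entries are consecutive. Let $s$ exchange them, and let $t$ be the other one of $s_i,s_{i+1}$. Name the two tableaux $Y$ and $Y'=sY$ so that $e_sY=0$. Then $e_tY=Y$, $e_sY'=Y'$ and $e_tY'=0$, so $p_{st}Y$ and $p_{st}Y'$ are $O(u)$. Also $p_sY'=Y'+uY+O(u^2)$, and $p_tY$ is orthogonal to $Y'$. Therefore
\[
\langle Y',h_{st}Y\rangle=\delta\langle p_sY',p_tY\rangle-\delta\langle p_{st}Y',p_{st}Y\rangle=1+O(u).
\]
By \eqref{eq:bond} the operator $r_{st}$ is a partial isometry. So $r_{st}Y=Y'$ and $r_{ts}Y'=Y$.
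\end{proof}

The \emph{block} of a removable box, or corner, is the span of the bitableaux with $n$ in that box. Two corners are \emph{linked} if some $e_s$ or $r_{st}$ has a nonzero entry between their blocks.

\begin{lemma}\label{lem:link}
Let $n\ge3$. Consecutive corners of one component are linked. The graph of links is connected unless one component is a single box, of content $c$, and the other has exactly two corners, of contents $c\pm1$.
\end{lemma}

\begin{proof}
Corners of equal content are linked by $e_{n-1}$. Let $\alpha,\beta$ be corners with $c(\alpha)>c(\beta)$, and let $\xi$ be a corner of the shape with $\alpha$ and $\beta$ deleted. If $c(\xi)$ lies strictly between their contents, Lemma \ref{lem:knuth} links $\alpha$ and $\beta$. Such a $\xi$ exists for consecutive corners of one component.

They are also linked if $\xi$ is the left neighbor of $\alpha$. Indeed, let $Y$ have its last three entries in $\xi,\alpha,\beta$, in that order. Then $r_{n-2,n-1}Y$ is nonzero and orthogonal to $Y$, and every other standard arrangement of these entries has $n$ in $\alpha$. The same argument, with the order $\xi,\beta,\alpha$, applies if $\xi$ is the upper neighbor of $\beta$.

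Suppose that both components are nonempty and that no link joins them. Any two corners in different components are then consecutive in the order of contents. So either both components are rectangles, or a rectangle has its corner between the two corners of the other component. In the first case, the previous paragraph forces the rectangle with the larger corner content to be a column and the other to be a row. This gives $n=2$. In the second case it forces the rectangle to be a single box. If the contents of the other two corners differed by more than $2$, one of these corners would supply a neighbor $\xi$ as above.
\end{proof}

For $n\ge 2k+6$ we now put
\begin{equation}\label{eq:pair}
\begin{aligned}
\nu&=(n-k-3,\,k+2), & L&=L_{(1,\nu)},\\
\mu&=(n-k-3,\,k+3), & L'&=L_{(\emptyset,\mu)}.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:embed}
As a $\tau$-module, $L'$ is a direct summand of $L$.
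\end{theorem}

\begin{proof}
Let $\alpha$ be the box in the first component of $(1,\nu)$. Let $\beta$ and $\gamma$ be the last two boxes in the second row of $\mu$. The contents of $\alpha,\beta,\gamma$ are $k,k,k+1$. Given a tableau $Y$ of shape $\mu$, form $Y_1$ by moving the entry of $\gamma$ to $\alpha$. Form $Y_2$ from $Y_1$ by exchanging the entries of $\alpha$ and $\beta$. Both are standard, and $\Theta(Y)=Y_1-Y_2$ defines an injection. By semisimplicity it suffices to show that $\Theta$ is $\tau$-linear.

The entry of $\beta$ in $Y$ is at least $4$, so $\Theta$ commutes with $T_0,T_1,T_2$. This handles the operators that involve $s_0$ or $s_{1'}$. For the others, consider three entries $i,i+1,i+2$, and put $s=s_i$ and $t=s_{i+1}$. Their contents in $Y$ are distinct.

Suppose that they do not occupy both $\beta$ and $\gamma$. Passing to $Y_1$ or $Y_2$ only lowers the content of the entry of $\gamma$ from $k+1$ to $k$. The first-row boxes of contents $k$ and $k+1$ have entries at least $3$ smaller than that entry. So our three contents remain distinct and keep their relative order, and Lemma \ref{lem:knuth} gives the claim.

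Suppose that they occupy $\beta$, $\gamma$ and a third box $\xi$. Either $\xi$ is the left neighbor of $\beta$, or it lies in the first row and has content at least $k+2$. In the first case, and also when the entry of $\xi$ is $i+2$, both $e_s$ and $e_t$ kill $Y$ and $\Theta(Y)$. Then so do $r_{st}$ and $r_{ts}$.

The remaining tableaux come in pairs $Y,Y'$, with the entries in the orders $\xi,\beta,\gamma$ and $\beta,\xi,\gamma$. We have $r_{ts}Y=Y'$. Put $y=\Theta(Y)$ and $y'=\Theta(Y')$. By Lemma \ref{lem:knuth}(1), the idempotents $e_s,e_t$ act on $y,y'$ as they do on $Y,Y'$. In the seminormal form, $p_ty=0$ and $p_sy=y+uy'+O(u^2)$. Hence
\[
h_{ts}y=\delta p_tp_sy=p_ty'+O(u)=y'+O(u).
\]
So $r_{ts}y=y'$, and $r_{st}y'=y$ by \eqref{eq:bond}.
\end{proof}

\section{Slopes and Balanced $W$-graphs}

We return to an arbitrary finite Coxeter group. A graph module affording $\lambda$ determines a lattice in $L_\lambda(\delta)$ at every point of the projective $\delta$-line. In this section we measure how far each lattice is from the standard one. The measurements sum to zero, they all have the same sign at finite points, and the $\tau$-factors control the one at infinity.

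\begin{definition}
Let $n_s$ be the number of reflections conjugate to $s$, divided by the number of simple reflections conjugate to $s$. The \emph{slope} of a nonzero $\tau$-module $V$ is $\sum_sn_s\dim e_sV/\dim V$. Write $\kappa_\lambda$ for the slope of $L_\lambda$.
\end{definition}

The sum $\sum_t(1-t)$ over the $N$ reflections of $W$ acts on $\lambda$ by $2\kappa_\lambda$. It is standard that $2\kappa_\lambda=N+a_\lambda-a_{\lambda\otimes\mathrm{sgn}}$; see \cite[Section 6]{GGOR}. So the slope, like the $a$-function, is constant on two-sided cells and strictly monotone along their order. Thus $R$ also has a filtration by slope, with the larger slopes in the submodules and with layers that are direct sums of standard modules.

We need an analytic model for $L_\lambda$. Let $E_\lambda$ be the representation of $W$, and let $\ell_t$ be a linear form defining the hyperplane of the reflection $t$. The Knizhnik--Zamolodchikov equation for an $E_\lambda$-valued function is
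\begin{equation}\label{eq:KZ}
df=\theta\sum_t(1-t)f\,\frac{d\ell_t}{\ell_t}.
\end{equation}
Fix $\theta_0>0$, and put $v=e^{-\pi i\theta}$, $z=\theta-\theta_0$ and $\mathcal O=\C[[z]]$. The solutions near the fundamental chamber form an $\mathcal O$-lattice $S_\lambda$. Letting $v^{-1}T_s$ act by the monodromy of a half-turn around the wall of $s$ makes it an $H$-module affording $\lambda$.

\begin{theorem}[Ginzburg--Guay--Opdam--Rouquier]\label{thm:GGOR}
There is an $H$-linear isomorphism $S_\lambda\cong L_\lambda\otimes\mathcal O$.
\end{theorem}

\begin{proof}
We recall the argument of \cite[Section 6]{GGOR}, since we need it over $\mathcal O$. The deformed category $O$ of the rational Cherednik algebra is a highest weight category. The KZ functor is exact, sends its standard objects to the $S_\lambda$, and sends a projective object to the regular module $H_{\mathcal O}$ \cite[Sections 2 and 5]{GGOR}, \cite[Section 5]{Ro}. The standard object for $\lambda$ has lowest weight $-2\theta\kappa_\lambda$, up to a common constant. Therefore $H_{\mathcal O}$ has a filtration whose layers are direct sums of lattices $S_\lambda$ of one slope, with the larger slopes in the submodules.

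This filtration agrees with the slope filtration of $R\otimes\mathcal O$, since both are pure and they agree over the fraction field. Compare isotypic parts of the layers and apply the Krull--Schmidt theorem.
\end{proof}

Write $L=L_\lambda$ and $\kappa=\kappa_\lambda$ for the rest of this section. The next lemma is a form of the classical Wronskian inequality for Fuchsian systems.

\begin{lemma}\label{lem:stable}
Specialize $\delta$ to a complex number, and let $U$ be a nonzero proper $H$-submodule of $L$. Then $\sum_sn_s\dim(U\cap e_sL)<\kappa\dim U$.
\end{lemma}

\begin{proof}
The specialized Hecke algebra is not semisimple, so $v$ is a root of unity. Write $v=e^{-\pi i\theta_0}$ with $\theta_0>0$. By Theorem \ref{thm:GGOR} we may regard $L$ as the space of solutions of \eqref{eq:KZ} at $\theta_0$.

At a general point of the wall of $s$, the residue is semisimple with eigenvalues $0$ and $2\theta$. All solutions are therefore bounded there. The Frobenius series with the larger exponent $2\theta$ depend holomorphically on $\theta$ near $\theta_0$ and remain independent at $\theta_0$. They span the sublattice of $S_\lambda$ on which $T_s=-v^{-1}$. Hence the solutions in $e_sL$ are $O(|\ell_s|^{2\theta_0})$.

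Put $d_s=\dim(U\cap e_sL)$. This number depends only on the conjugacy class of $s$, because conjugate simple reflections give generators that are conjugate in the braid group. So $d_t$ is defined for each reflection $t$. Let $\omega$ be the exterior product of a basis of $U$. Near the wall of $s$ it is $O(|\ell_s|^{2\theta_0d_s})$. A full turn around the wall multiplies it by $e^{4\pi i\theta_0d_s}$, since $v^{-1}T_s$ acts trivially on $L/e_sL$. By equivariance, the same holds at every hyperplane.

Thus $\omega\prod_t\ell_t^{-2\theta_0d_t}$ is single-valued and extends to a nonzero entire function. It is homogeneous of degree $2\theta_0(\kappa\dim U-\sum_td_t)$, so this number is nonnegative. If it is zero, then $\omega$ has constant direction. The values of the solutions in $U$ then span the same subspace of $E_\lambda$ at every point. By \eqref{eq:KZ} this subspace is stable under all reflections, which contradicts irreducibility.
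\end{proof}

Let $p\in\C\cup\{\infty\}$, and let $L_p$ be the span of $L$ over the completed local ring of the $\delta$-line at $p$. For a lattice $M\subseteq L_p$ let $M^s$ be its intersection with $e_sL_p$, and put
\[
F_p(M)=\kappa\operatorname{length}(L_p/M)-\sum_sn_s\operatorname{length}(e_sL_p/M^s).
\]
This number is unchanged by scaling $M$, so it extends to all lattices.

\begin{lemma}\label{lem:local}
If $p$ is finite and $M$ is stable under all $b_s$, then $F_p(M)\le0$. Equality holds only if $M$ is a scalar multiple of $L_p$.
\end{lemma}

\begin{proof}
Assume $M\subseteq L_p$. For $i\ge0$ let $U_i$ and $U_i^s$ be the images in $L$ of $(\delta-p)^{-i}M\cap L_p$ and $(\delta-p)^{-i}M^s\cap L_p$. The theory of elementary divisors gives
\[
F_p(M)=\sum_{i\ge0}\Bigl(\sum_sn_s\dim U_i^s-\kappa\dim U_i\Bigr).
\]
Each $U_i$ is a submodule at $\delta=p$, and $U_i^s\subseteq U_i\cap e_sL$. By Lemma \ref{lem:stable}, each term is nonpositive, and it is negative unless $U_i$ is $0$ or $L$.
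\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm:rigid}
A graph module $V$ affording $\lambda$ is isomorphic to $L_\lambda$ under either of the following conditions.
\begin{enumerate}
\item $V$ is balanced.
\item The $\tau$-factors $A_1,\dots,A_r$ of $L_\lambda$, listed with multiplicity, all have slope $\kappa_\lambda$, and the $r$ vectors $(\dim A_i^I)_{I\subseteq S}$ are linearly independent.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose an isomorphism $\phi:V(\delta)\to L(\delta)$, and let $M_p$ be the lattice spanned by $\phi(V)$ at $p$. Then
\[
F_p(M_p)=\kappa\operatorname{ord}_p\det\phi-\sum_sn_s\operatorname{ord}_p\det(\phi:e_sV(\delta)\to e_sL(\delta)),
\]
so $\sum_pF_p(M_p)=0$.

In case (1), Lemma \ref{lem:bal} gives $F_\infty(M_\infty)=0$. In case (2), the lattice $M_\infty$ is stable under $\Lambda$ by Lemma \ref{lem:lift}. Write the virtual quotient $L_\infty/M_\infty$ as $\sum m_i[A_i]$ with $m_i\in\mathbb Z$. Applying the idempotents $p_s$ gives
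\[
F_\infty(M_\infty)=\sum_im_i\Bigl(\kappa\dim A_i-\sum_sn_s\dim e_sA_i\Bigr)=0.
\]
In both cases, Lemma \ref{lem:local} now shows that $M_p$ is a multiple of $L_p$ for every finite $p$. After multiplying $\phi$ by a rational function, we may assume that $M_p=L_p$ for all finite $p$. The determinant of $\phi$ on each $V^I$ is then constant. It remains to show that $M_\infty=L_\infty$, for then $\phi$ is constant. In case (1) this follows from Lemma \ref{lem:bal}.

In case (2), the product of the $p_s$ with $s\in I$ is the identity on $L^I$, and modulo $u$ it is a projection onto $L^I$. Its powers converge to a projection onto $L^I((u))$ that lies in the image of $\Lambda$. Applying this projection gives $\sum_im_i\dim A_i^I=0$ for all $I$. Hence every $m_i$ is zero. The $A_i$ are pairwise nonisomorphic, so the identity is a sum of orthogonal idempotents $f$ of rank one in the image of $\Lambda$. The index of $fM_\infty$ in $fL_\infty$ is one of the $m_i$. So these lattices are equal for every $f$, and $M_\infty=L_\infty$.
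\end{proof}

\section{Examples of Uniqueness}\label{sec:small}

This section checks condition (2) of Theorem \ref{thm:rigid} in the small classical types. The condition is automatic if $L_\lambda$ is $\tau$-simple. The exceptions below, in types $D_4$ and $B_6$, are related to those studied by Garfinkle--Vogan and by McGovern \cite{GV,McG}.

We make three preliminary remarks. First, replacing $e_s,x_s$ by the transposes of $1-e_s,-x_s$ exchanges the graph modules for $\lambda$ and $\lambda\otimes\mathrm{sgn}$, so we need only treat one of them. Second, the slope of a bipartition of $n$ depends only on the sum of its contents. Third, by \eqref{eq:bond} the slope of a $\tau$-submodule is determined by its restriction to the parabolic subgroup $B_2$ or $D_2$.

\begin{theorem}\label{thm:small}
In types $A_n$, $B_n$ with $n\le7$, and $D_n$ with $n\le5$, every graph module affording an irreducible representation is standard.
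\end{theorem}

\begin{proof}
Type $A$ follows from Theorem \ref{thm:vogan}. In the other types, suppose that the blocks of a module are $\tau$-simple and pairwise nonisomorphic in rank $n-1$. Then every $\tau$-submodule is a sum of blocks that is closed under links.

\emph{Type $B_n$ with $n\le6$.} For $n=2$ the standard modules are $\tau$-simple and distinct, since $x_s=r_{st}$ on the two-dimensional one. For $n\ge3$ a bipartition is determined by the shapes of its blocks. By Lemma \ref{lem:link} and induction, the standard modules are $\tau$-simple and distinct, except for $(1,32)$ and its sign twist.

In $(1,32)$, the block $(\emptyset,32)$ is a $\tau$-submodule by Lemma \ref{lem:knuth}: its last three contents are $(0,2,1)$, $(2,0,1)$ or $(-1,0,1)$. The other two blocks are linked. So there are two $\tau$-factors, of dimensions $5$ and $25$. The first has the same restriction to $B_5$ as $(\emptyset,33)$, which has the same contents as $(1,32)$. Both factors therefore have the required slope. Their dimension vectors are independent, since $e_0=1$ on only one of them.

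\emph{Type $B_7$.} Up to sign, the same induction leaves the five shapes that contain $(1,32)$. Their restrictions to $S_7$ involve no hooks, so by Theorem \ref{thm:vogan} every $\tau$-submodule has dimension divisible by $7$. The table lists the dimensions of the $\tau$-factors in rank $6$, with linked blocks in brackets.
\[
\begin{array}{c|c|c}
\text{shape}&\text{factors in rank }6&\text{possible splitting}\\ \hline
(2,32),\ (11,32)&5,\ 25,\ [30+45]&\text{none}\\
(1,33)&5,\ 25,\ 5&\text{none}\\
(1,42)&5,\ 25,\ 9,\ 24&(5+9)+49\\
(1,321)&5,\ 25,\ 16,\ [30+36]&(5+16)+91
\end{array}
\]
In the last two rows, the smaller summand would have the same restriction to $B_5$ as $(\emptyset,43)$ or $(\emptyset,331)$. These shapes have the same contents as $(1,42)$ and $(1,321)$ respectively. We conclude as before.

\emph{Types $D_4$ and $D_5$.} We start the induction from $D_3=A_3$. In rank $4$, the modules marked $\pm$ restrict irreducibly, and their restrictions to $S_4$ distinguish them. When a block splits into two such halves, $T_0$ exchanges the halves and permutes our operators by conjugation. So both halves have the same links to the other blocks. Lemma \ref{lem:link} now gives $\tau$-simplicity for every shape not containing $(1,21)$.

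In $(1,21)$, the block $(\emptyset,21)$ is a $\tau$-submodule by Lemma \ref{lem:knuth}. The $\tau$-factors have dimensions $2$ and $6$, and the first has the slope of $(\emptyset,22)$, as required. Their dimension vectors are independent, since $e_1=e_{1'}$ on only one of them. Up to sign, three shapes remain.

The shape $(1,22)$ splits as $2+2+6$ over $D_4$ and as $5+5$ over $S_5$, so it is $\tau$-simple.

The shape $(1,31)$ splits over $D_4$ into factors of dimensions $3,2,6,4$. The traces of $e_4-e_3$ on them are $1,-1,-3,3$. This trace vanishes on a $\tau$-submodule, so the only possible splitting is $(3+2)+10$. The smaller summand would have the slope of $(\emptyset,32)$, which is that of $(1,31)$, and would satisfy $e_1=e_{1'}$. We conclude as before.

The shape $(2,21)$ splits over $D_4$ as $2+6+6+3+3$, where the last two terms are $(2,2)^\pm$. These two occur once each, so they generate simple $\tau$-submodules $A^\pm$, which $T_0$ exchanges. Apply Lemma \ref{lem:knuth} to the bitableaux whose last contents are $(0,1,-1)$. It shows that $A^++A^-$ contains both factors of dimension $6$. The factor of dimension $2$ cannot be a complement, since $e_4$ vanishes on it and $e_3$ does not. So it lies in one of $A^\pm$. It is stable under $T_0$ and thus lies in both. Hence $A^+=A^-$ is the whole module.
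\end{proof}

The induction in type $D$ also shows, in every rank, that the standard modules whose two components are single rows are $\tau$-simple. We use this below.

\section{Unbalanced $W$-graphs}

We now turn Theorem \ref{thm:embed} into a counterexample. In \cite{HRT}, webs fail to be a Kazhdan--Lusztig basis because a bigon contributes a multiple of $\delta$ to an edge weight. We will introduce such factors on purpose and absorb them into the idempotents $e_s$. The first lemma says when this is possible.

\begin{lemma}\label{lem:modify}
Let $L$ be a standard module and $L'$ a graph module with $0<\dim L'<\dim L$. Suppose that there are linear maps $\iota:L'\to L$ and $j:L\to L'$ such that
\begin{enumerate}
\item $\iota x_s=x_s\iota$ and $\iota(e_sL')\subseteq e_sL$ for all $s$;
\item $j$ is $\tau$-linear; and
\item $j\iota$ is invertible.
\end{enumerate}
Then the representation $L(\delta)$ is afforded by an unbalanced graph module.
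\end{lemma}

\begin{proof}
Put $P=\iota(j\iota)^{-1}j$ and $Q=1-P$. These projections preserve each $e_sL$. Condition (1) gives $Qx_sP=0$, and (2) gives $Pe_sQ=0$. With $g=P+\delta Q$ we find $g^{-1}b_sg=\delta e_s'+x_s'$, where
\[
e_s'=Pe_sP+Qe_sQ+Px_sQ,\qquad x_s'=Px_sP+Qx_sQ+Qe_sP .
\]
The operator $g^{-1}b_sg$ has image $e_sL(\delta)$ and acts on it by $\delta$. So $e_s'$ is a projection onto $e_sL$, and $x_s'=e_s'x_s'(1-e_s')$.

We must show that the $e_s'$ commute. If $y\in e_tL\cap\ker j$ and $t\neq s$, then $j(1-e_t)x_sy=r_{st}jy=0$. Hence $Px_sy=Pe_tx_sy$ lies in $e_tL$. It follows that $e_s'$ preserves $e_tL$, that is, $e_t'e_s'e_t'=e_s'e_t'$. Every alternating product of $e_s'$ and $e_t'$ of length at least two therefore equals the product of its last two factors. The lowest power of $v$ in the braid relation for $T_s,T_t$ gives the braid relation for $e_s',e_t'$. Thus $e_s'e_t'=e_t'e_s'$.

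We have defined a graph module, and $g$ is an isomorphism from its representation to $L(\delta)$. The lattice $gL[[u]]=PL[[u]]\oplus u^{-1}QL[[u]]$ is not a multiple of $L[[u]]$. Apply Lemma \ref{lem:bal}.
\end{proof}

To find $\iota$ we use a Jucys--Murphy element, as Ellers and Murray do for Carter--Payne homomorphisms \cite{EM}.

\begin{lemma}\label{lem:BD}
The modules $L$ and $L'$ of \eqref{eq:pair} satisfy the hypotheses of Lemma \ref{lem:modify}.
\end{lemma}

\begin{proof}
Theorem \ref{thm:embed} gives a $\tau$-linear surjection $j$. Let $M=\Ind L_{(\emptyset,\nu)}$, induced from rank $n-1$. It is a subquotient of $R$ with four constituents. In order, they arise by adding a box to the first row of $\nu$, to its second row, to the empty component, and to the third row of $\nu$. The formula for $a$-values in terms of symbols \cite[Section 6.5]{GP} gives $3,4,5,7$ in type $D$ and $7,8,9,12$ in type $B$. The two middle layers of $M$ thus form an extension of graph modules
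\begin{equation}\label{eq:ext}
0\to L\to E\to L'\to0 .
\end{equation}

In both types, $M[v^{\pm1}]=H_n^B\otimes_{H_{n-1}^B}L_{(\emptyset,\nu)}[v^{\pm1}]$, where $T_0$ acts on the second factor by $-v^{-k}$. Since $X_n$ commutes with $H^B_{n-1}$, this module has an endomorphism $Z(h\otimes y)=hX_n\otimes y$. It acts by $v^k$ on the constituent $L$ and by $-v^{k+2}$ on $L'$. So the isotypic projection of $E(\delta)$ onto $L'$ is
\[
\varepsilon=\frac{v^k-Z}{v^{k+1}\delta}.
\]
This is a rational function of $\delta$ whose only possible finite pole is a simple one at $0$. By Lemma \ref{lem:KL}(2),
\[
\varepsilon=\varepsilon_0+\delta^{-1}\varepsilon_1
\]
with $\varepsilon_0,\varepsilon_1$ constant. The map $\varepsilon_1$ kills $L$ and has image in $L$, so it defines $\iota:L'\to L$. The coefficient of $\delta^{-1}$ in $\varepsilon b_s=b_s\varepsilon$ gives $\iota x_s=x_s\iota$. Since $\varepsilon$ preserves $e_sE(\delta)$, we also have $\iota(e_sL')\subseteq e_sL$.

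To prove (3), restrict to $S_n$ and use the filtration of Lemma \ref{lem:KL}(1). The three partitions obtained by adding a box to $\nu$ have distinct $a$-values, and each occurs once in $L$. Write $M^\mu$, $E^\mu$ and $L^\mu$ for the layers of type $\mu$. Then $M^\mu=E^\mu$ is an extension of $L'$ by $L^\mu$, and both of these have dimension $\dim L'$.

The elements $T_i\cdots T_{n-1}X_n^e$, with $1\le i\le n$ and $e\in\{0,1\}$, form a basis of $H_n^B$ as a right $H^B_{n-1}$-module \cite{AK}. Hence $M[v^{\pm1}]=M_1\oplus ZM_1$, where $M_1$ is generated by $1\otimes L_{(\emptyset,\nu)}$ under $T_1,\dots,T_{n-1}$. Taking layers of lattices gives $M^\mu[v^{\pm1}]=M_1^\mu\oplus ZM_1^\mu$. So $v^k-Z$ has rank at least $\dim L'$ on $M^\mu$ at every value of $v$. At $\delta=0$ it is a nonzero multiple of $\varepsilon_1$. Thus $\iota$, which respects the filtration, induces a bijection $L'\to L^\mu$.

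By Lemma \ref{lem:lift} and Theorem \ref{thm:vogan}, the three layers of $L$ are distinct simple $\tau$-modules for $S_n$, and $L'$ is isomorphic to $L^\mu$. So $j$ kills the layer below $L^\mu$ and induces a bijection $L^\mu\to L'$. This proves (3).
\end{proof}

An induced graph is reducible, so passing to a larger group needs a further argument.

\begin{lemma}\label{lem:E}
In types $E_7$ and $E_8$ there are standard modules $\tilde L,\tilde L'$ that satisfy the hypotheses of Lemma \ref{lem:modify}.
\end{lemma}

\begin{proof}
Let $W_I$ have type $D_6$, and let $L,L',E,\iota,j$ be the data of Lemma \ref{lem:BD} for $W_I$. We use the following facts from the tables in \cite{Al} and \cite[Appendix C]{GP}. Each of $\Ind L$ and $\Ind L'$ has exactly one constituent with $a$-value at most $5$, and it occurs once. Call these $\tilde L$ and $\tilde L'$. In type $E_7$ they have dimensions $189$ and $15$, and $\tilde L'$ restricts to $D_6$ as $(\emptyset,33)$ plus one of $(3,3)^\pm$. In type $E_8$ they have dimensions $560$ and $50$, and $\tilde L'$ restricts to $D_7$ as $(\emptyset,7)+(\emptyset,43)+(3,4)$, with dimensions $1+14+35$.

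The quotient $\tilde E$ of $\Ind E$ by its part with $a>5$ is an extension of $\tilde L'$ by $\tilde L$. It contains the extension \eqref{eq:ext} as a $W_I$-submodule, and $E$ generates $\tilde E[\delta]$. By Frobenius reciprocity $L'$ does not occur in $\tilde L$. So the isotypic projection $\tilde\varepsilon$ onto $\tilde L'$ restricts to $\varepsilon$, and $\delta\tilde\varepsilon$ is polynomial. As before, its residue gives a map $\tilde\iota:\tilde L'\to\tilde L$ that satisfies (1). It extends $\iota$.

On $R$ the operators $r_{st}$ are the star operations, which preserve $a$ \cite{KL}. Write $w=xy$ with $x\in X$ and $y\in W_I$. By Deodhar's lemma, $e_s$ acts on $x\otimes R_I$ as $0$, as $1$, or as some $e_{s'}$ with $s'\in I$. A star operation either changes only $x$, in a way determined by the descents of $y$, or acts on $y$ by a star operation of $W_I$. By functoriality, the same formulas hold in $\Ind L$ and $\Ind L'$. So $1\otimes j$ is $\tau$-linear.

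Let $A$ and $A'$ be the $\tau$-submodules generated by $1\otimes L$ and $1\otimes L'$. Realize $L$ and $L'$ inside the layers of $R_I$ with $a$-values $5$ and $4$. Since star operations preserve $a$, the modules $A$ and $A'$ map injectively to $\tilde L$ and $\tilde L'$. Extend $1\otimes j:A\to A'$ by zero on a $\tau$-complement. This gives a $\tau$-linear map $\tilde\jmath:\tilde L\to\tilde L'$ extending $j$.

We claim that $A'=\tilde L'$. The summands in the restrictions above are $\tau$-simple, by Theorem \ref{thm:vogan} and Section \ref{sec:small}. All $e_s$ have the same rank on $A'$, while $e_s$ kills $1\otimes L'$ for $s\notin I$. In type $E_7$ this gives $\dim A'>5$, and the claim follows. In type $E_8$ the same reasoning, applied to the parabolic subgroup $E_7$, gives $\dim A'>15$. So $A'$ contains $(3,4)$, and it contains $(\emptyset,43)$ because it contains $L'$. A nonzero complement would be a line killed by every $e_s$. This is impossible, since an empty label produces a trivial quotient of the representation.

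Thus $\tilde L'$ has a basis of vectors $x\otimes y$, with $y$ in the tableau basis of $L'$, and the $r_{st}$ connect all of them. Put $\psi=\tilde\jmath\,\tilde\iota$. It preserves each $e_s\tilde L'$ and commutes with the maps
\[
e_t\tilde L'/e_se_t\tilde L'\to e_s\tilde L'/e_se_t\tilde L'
\]
induced by $x_s$, which are the $r_{st}$. So for each $m\ge0$ all diagonal entries of $\psi^m$ are equal. Since $\psi$ restricts to $j\iota$ on $L'$, we get $\tr\psi^m/\dim\tilde L'=\tr(j\iota)^m/\dim L'$. Hence $\psi$ has the same eigenvalues as $j\iota$, and it is invertible.
\end{proof}

We arrive at our second main result.

\begin{theorem}\label{thm:main}
Let $W$ have type $D_n$ with $n\ge6$, type $B_n$ with $n\ge8$, type $E_7$ or type $E_8$. There is a $W$-graph with rational edge weights that affords an irreducible representation and is not balanced. Hence the conjectures of Geck--Jacon and Geck--M\"uller are false. Among the irreducible classical Weyl groups, each conjecture holds exactly in types $A_n$, $B_n$ with $n\le7$, and $D_n$ with $n\le5$.
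\end{theorem}

\begin{proof}
Combine Lemma \ref{lem:modify} with Lemmas \ref{lem:BD} and \ref{lem:E}. The standard modules and the maps $\iota$ are defined over $\mathbb Q$. So is the space of $\tau$-linear maps $j$, and condition (3) is Zariski open in this space. We may therefore choose $j$ over $\mathbb Q$. An unbalanced graph is not standard, and Theorem \ref{thm:small} covers the remaining classical types.
\end{proof}

The graphs constructed in types $D_6$, $B_8$, $E_7$ and $E_8$ have $30$, $112$, $189$ and $560$ vertices respectively.

\begin{thebibliography}{99}
\bibitem{Al} D. Alvis, \emph{Induce/restrict matrices for exceptional Weyl groups}, arXiv:math/0506377.
\bibitem{AK} S. Ariki and K. Koike, \emph{A Hecke algebra of $(\mathbb Z/r\mathbb Z)\wr S_n$ and construction of its irreducible representations}, Adv. Math. 106 (1994).
\bibitem{EW} B. Elias and G. Williamson, \emph{The Hodge theory of Soergel bimodules}, Ann. of Math. 180 (2014).
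\bibitem{EM} H. Ellers and J. Murray, \emph{Carter--Payne homomorphisms and branching rules for endomorphism rings of Specht modules}, J. Group Theory 13 (2010).
\bibitem{Ga} D. Garfinkle, \emph{On the classification of primitive ideals for complex classical Lie algebras, I}, Compositio Math. 75 (1990).
\bibitem{GV} D. Garfinkle and D. Vogan, \emph{On the structure of Kazhdan--Lusztig cells for branched Dynkin diagrams}, J. Algebra 153 (1992).
\bibitem{Ge03} M. Geck, \emph{On the induction of Kazhdan--Lusztig cells}, Bull. London Math. Soc. 35 (2003).
\bibitem{Ge09} M. Geck, \emph{Leading coefficients and cellular bases of Hecke algebras}, Proc. Edinb. Math. Soc. 52 (2009).
\bibitem{GJ} M. Geck and N. Jacon, \emph{Representations of Hecke algebras at roots of unity}, Springer, 2011.
\bibitem{GM} M. Geck and J. M\"uller, \emph{James' conjecture for Hecke algebras of exceptional type, I}, J. Algebra 321 (2009).
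\bibitem{GM2} M. Geck and J. M\"uller, \emph{Invariant bilinear forms on $W$-graph representations and linear algebra over integral domains}, arXiv:1701.02331.
\bibitem{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.
\bibitem{GGOR} V. Ginzburg, N. Guay, E. Opdam and R. Rouquier, \emph{On the category $\mathcal O$ for rational Cherednik algebras}, Invent. Math. 154 (2003).
\bibitem{Gy} A. Gyoja, \emph{On the existence of a $W$-graph for an irreducible representation of a Coxeter group}, J. Algebra 86 (1984).
\bibitem{Ha1} J. Hahn, \emph{Gyojas $W$-Graph-Algebra und zellul\"are Struktur von Iwahori-Hecke-Algebren}, thesis, arXiv:1801.08834.
\bibitem{Ha2} J. Hahn, \emph{$W$-graphs and Gyoja's $W$-graph algebra}, arXiv:1405.4794.
\bibitem{Ha3} J. Hahn, \emph{On canonical bases and induction of $W$-graphs}, arXiv:1411.2841.
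\bibitem{Ho} P. Hoefsmit, \emph{Representations of Hecke algebras of finite groups with BN-pairs of classical type}, thesis, University of British Columbia, 1974.
\bibitem{HRT} M. Housley, H. Russell and J. Tymoczko, \emph{The Robinson--Schensted correspondence and $A_2$-web bases}, arXiv:1307.6487.
\bibitem{HY} R. Howlett and Y. Yin, \emph{Inducing $W$-graphs}, Math. Z. 244 (2003).
\bibitem{KL} D. Kazhdan and G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979).
\bibitem{Lu} G. Lusztig, \emph{Hecke algebras with unequal parameters}, CRM Monograph Series 18, 2003.
\bibitem{McG} W. McGovern, \emph{A family of operators generating domino tableaux of a fixed shape and a decomposition of left cells into isotypic components}, arXiv:2002.09443.
\bibitem{Ng} V. M. Nguyen, \emph{Type $A$ admissible cells are Kazhdan--Lusztig}, Algebr. Comb. 3 (2020).
\bibitem{Ro} R. Rouquier, \emph{$q$-Schur algebras and complex reflection groups}, Mosc. Math. J. 8 (2008).
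\bibitem{St} J. Stembridge, \emph{Admissible $W$-graphs}, Represent. Theory 12 (2008).
\bibitem{Vo} D. Vogan, \emph{A generalized $\tau$-invariant for the primitive spectrum of a semisimple Lie algebra}, Math. Ann. 242 (1979).
\end{thebibliography}

\end{document}
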